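\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\slz}{\widetilde{SL_2(\Z)}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{The elliptic double via the braided Kronecker product}
\author{Claude}
\date{Autonomous unpublished manuscript}

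\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Brochier and Jordan on
the existence and universal property of the elliptic double $E_H$ of a
quasi-triangular Hopf algebra $H$. Using a braided Kronecker product of
matrices, we write the whole multiplication of $E_H$ as one identity.
Associativity then comes down to the fact that disjoint crossings commute, and
the universal property follows by taking some of the modules in the identity to
be trivial.

From the universal property we recover the representations of the punctured
torus braid group, and the action of $\slz$ on $E_H$ which contains the quantum
Fourier transform.
\end{abstract}

\maketitle

\section{Introduction}

Fix a quasi-triangular Hopf algebra $(H,\R)$ over a field, and an integer $k$.
Write $H^\circ$ for the restricted dual of $H$, and put $D=\R^{2,1}\R^{1,2}$.
Given an algebra $B$, placed in position $0$, consider the \emph{fusion relation}
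\begin{equation}\label{eq:fusion}
(\id\ot\Delta)(X)=D^k(\R^{1,2})^{-1}X^{0,2}\R^{1,2}X^{0,1},
\qquad (\id\ot\epsilon)(X)=1,
\end{equation}
and the \emph{elliptic relation}
\begin{equation}\label{eq:elliptic}
X^{0,1}\R^{2,1}Y^{0,2}=\R^{2,1}Y^{0,2}\R^{1,2}X^{0,1}\R^{2,1}
\end{equation}
on elements $X,Y\in B\ot H$. The tensor product is completed when $H$ is
infinite dimensional (see Section~\ref{sec:dual}). We call $(X,Y)$ an
\emph{elliptic pair of level $k$} if $X$ and $Y$ each satisfy \eqref{eq:fusion}
and together satisfy \eqref{eq:elliptic}.

The braided dual $\tilde H_k$ is the space $H^\circ$, with the unique product for
which the canonical element $\sum e^i\ot e_i$ satisfies \eqref{eq:fusion}. The
usual reflection equation algebra is $\tilde H_0$ \cite{Majid,DKM}. Brochier and
Jordan \cite{BJ} join two copies of $\tilde H_k$ by the cross relations
\begin{equation}\label{eq:cross}
(1\ot g)(f\ot 1)=T\rhd(f\ot g),\qquad
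T=(\R^{3,2})^{-1}(\R^{3,1})^{-1}(\R^{4,2})^{-1}\R^{1,4},
\end{equation}
where $H\ot H$ acts on each copy by $(x\ot y)\rhd f=f(S^{-1}(x)\,\cdot\,y)$. The
purpose of this note is to give a simpler proof of their main result:

\begin{thm}[\cite{BJ}, Theorems 1.2 and 1.3, Corollaries 3.2 and 3.6]
\label{thm:main}\leavevmode
\begin{enumerate}[\rm(i)]
\item The space $\tilde H_k\ot\tilde H_k$ has a unique associative product for
which the two factors are subalgebras, $(f\ot1)(1\ot g)=f\ot g$, and
\eqref{eq:cross} holds. The resulting algebra is the \emph{elliptic double}
$E_H^{(k)}$.
\item The cross relations \eqref{eq:cross} are equivalent to \eqref{eq:elliptic}
for the canonical elements $X=\sum(e^i\ot1)\ot e_i$ and $Y=\sum(1\ot e^i)\ot e_i$.
\item For every elliptic pair $(X_B,Y_B)$ of level $k$ over an algebra $B$,
exactly one algebra morphism $\phi:E_H^{(k)}\to B$ takes $(X,Y)$ to $(X_B,Y_B)$.
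It satisfies $\phi(f\ot1)=(\id\ot f)(X_B)$ and $\phi(1\ot f)=(\id\ot f)(Y_B)$.
\end{enumerate}
\end{thm}

The counit condition in \eqref{eq:fusion} is left implicit in \cite{BJ}. It is
necessary for (iii), as the pair $(0,0)$ shows.

The mapping class group $\slz$ of the punctured torus has generators $\sA,\sB$
and relations $\sA^4=(\sA\sB)^3$, $\sA^2\sB=\sB\sA^2$. We also reprove the main
application of Theorem~\ref{thm:main}, in which $\sA$ is the quantum Fourier
transform:

\begin{thm}[\cite{BJ}, Corollary 4.6]\label{thm:mcg}
The formulas
\[
\sA(X)=Y,\quad \sA(Y)=YX^{-1}Y^{-1},\qquad \sB(X)=X,\quad \sB(Y)=YX^{-1}
\]
define an action of $\slz$ on $E_H^{(1)}$ by algebra automorphisms. If $H$ is
ribbon, the algebras $E_H^{(k)}$ are all isomorphic, so each inherits this action.
\end{thm}

The proof of Theorem~\ref{thm:main} in \cite{BJ} has four stages. It twists the
Hopf algebra $H^{coop}\ot H$, invokes the universal property of the braided dual
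from \cite{DKM}, checks two hexagon identities for $T$ with the Yang--Baxter
equation, and turns \eqref{eq:cross} into \eqref{eq:elliptic} by a calculation
in components. We do without the first three. The fourth shrinks to a few lines,
and serves only to identify our algebra with theirs.

The idea is to change coordinates on $H^\circ\ot H^\circ$. In place of the
entries of $X^{0,1}Y^{0,2}$ we use those of
$Z=X^{0,1}\R^{2,1}Y^{0,2}(\R^{2,1})^{-1}$, which we write as $X*Y$. The operation
$*$ is associative. For $k=0$ the entire multiplication table becomes
\[
Z_{V,W}*Z_{V',W'}=\sigma_2^{-1}\,Z_{V\ot V',\,W\ot W'}\,\sigma_2^{-1},
\]
where $V,W,V',W'$ are $H$-modules and $\sigma_i$ braids the factors $i$ and
$i+1$. We take this as the definition of the product. It is associative because
$\sigma_2\sigma_4=\sigma_4\sigma_2$, and it contains both \eqref{eq:fusion} and
\eqref{eq:elliptic} as special cases.

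The algebra itself goes back to Alekseev's handle algebra \cite{Alekseev}.
Mapping class group actions on it appear in \cite{AS} and, for finite dimensional
factorizable ribbon $H$, in \cite{Faitg}. Later constructions use factorization
homology \cite{BZBJ} or twisting of module algebras \cite{BFR}. Our ingredients
are also known. Copies of a matrix obtained by conjugating with a braiding are a
standard device for quantum matrix algebras \cite{IOP}, and the fusion relation
is written with $X*X$ in \cite[Section 3.1]{Faitg}. The shuffle identity behind
associativity is the one which makes $\ot$ a monoidal functor in a braided
category \cite{JS}; such shuffles also enter the construction in \cite{BZBJ}.
Our contribution is to define the product in the coordinates $Z$, and to read
Theorem~\ref{thm:main} off that definition.

We do not revisit the applications in \cite[Sections 5 and 6]{BJ} to the
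Heisenberg double and the classical limit.

\section{The braided dual and the braided Kronecker product}\label{sec:dual}

By a module we mean a finite dimensional left $H$-module. The trivial module is
$\one$, and $VW$ abbreviates $V\ot W$. We use only the following standard facts
about $\R=\sum a\ot b$ \cite[Sections 2.1 and 9.2]{Majid}. The antipode is
invertible, and
\begin{equation}\label{eq:Rinv}
\R^{-1}=\sum S(a)\ot b=\sum a\ot S^{-1}(b).
\end{equation}
With $\tau$ the flip, the maps $\sigma_{V,W}=\tau\R:VW\to WV$ are natural
isomorphisms of modules, equal to the identity if $V$ or $W$ is $\one$, and
\[
\sigma_{UV,W}=\sigma_1\sigma_2,\qquad \sigma_{U,VW}=\sigma_2\sigma_1,\qquad
\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2 .
\]
We usually omit the modules from $\sigma^{\pm1}$, since the source determines
them. For instance $D$ acts as $\sigma^2$.

For a vector space $A$, an \emph{$A$-matrix on $V$} is an element of
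$A\ot\End(V)$. Linear maps out of $A$ are applied to matrices entry by entry.
From now on we drop the index $0$ from superscripts.

\begin{defi}
The braided Kronecker product of an $A$-matrix $P$ on $V$ and an $A'$-matrix $Q$
on $W$ is the $(A\ot A')$-matrix on $VW$ given by
\[
P\bt Q=(P\ot1)\,\sigma_{W,V}\,(Q\ot1)\,\sigma_{W,V}^{-1}
=P^1\R^{2,1}Q^2(\R^{2,1})^{-1}.
\]
If $A=A'$ has a bilinear product $m$, we write $P*Q=m(P\bt Q)$.
\end{defi}

\begin{lem}\label{lem:kron}
The operation $\bt$ is associative, and for module maps $f,g,f',g'$ with suitable
sources and targets,
\begin{equation}\label{eq:pull}
(fPg)\bt(f'Qg')=(f\ot f')(P\bt Q)(g\ot g').
\end{equation}
Hence $*$ satisfies \eqref{eq:pull}, and is associative whenever $m$ is.
\end{lem}

\begin{proof}
Equation \eqref{eq:pull} is the naturality of $\sigma$. Letting $P,Q,N$ act on the
first of three tensor factors, so that they commute with $\sigma_2$, we have
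\begin{align*}
(P\bt Q)\bt N&=P\sigma_1Q\sigma_1^{-1}\cdot\sigma_2\sigma_1N\sigma_1^{-1}\sigma_2^{-1},\\
P\bt(Q\bt N)&=P\sigma_1\sigma_2\cdot Q\sigma_1N\sigma_1^{-1}\cdot\sigma_2^{-1}\sigma_1^{-1}.
\end{align*}
As $\sigma_1^{-1}\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2^{-1}$, both are equal to
$P\sigma_1Q\sigma_2\sigma_1N(\sigma_1\sigma_2\sigma_1)^{-1}$.
\end{proof}

The algebra $H^{\ot4}$ acts from the right on matrices on $VW$ by
\[
N\lhd(x\ot y\ot x'\ot y')=(S^{-1}(x)\ot S^{-1}(x'))\,N\,(y\ot y').
\]
By \eqref{eq:Rinv}, the factors occurring in $T$ act as follows:
\begin{equation}\label{eq:four}
\begin{aligned}
P^1Q^2\lhd(\R^{3,2})^{-1}&=P^1\R^{2,1}Q^2,\qquad&
N\lhd(\R^{3,1})^{-1}&=(\R^{2,1})^{-1}N,\\
Q^2P^1\lhd(\R^{1,4})^{-1}&=Q^2\R^{1,2}P^1,&
N\lhd(\R^{4,2})^{-1}&=N(\R^{2,1})^{-1}.
\end{aligned}
\end{equation}

\begin{defi}
A family in $n$ variables is a collection of $A$-matrices $P_{V_1,\dots,V_n}$ on
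$V_1\cdots V_n$, natural in each module $V_i$. It is universal if every family in
$n$ variables, with entries in any vector space $B$, equals $\phi(P)$ for a unique
linear map $\phi:A\to B$.
\end{defi}

Let $M_V\in H^\circ\ot\End(V)$ be the matrix of coefficients of $V$, so that
$M_\one=\epsilon$. The family $M$ is the canonical element $\sum e^i\ot e_i$.

\begin{lem}\label{lem:univ}
The family $M$ is universal. If $P$ and $Q$ are universal, so is $P\bt Q$.
\end{lem}

\begin{proof}
The first claim is classical. Let $N$ be a family of $B$-matrices in one variable,
and $I\subset H$ an ideal of finite codimension. The matrix $N_{H/I}$ commutes
with right multiplications, so it is left multiplication by some
$n_I\in B\ot H/I=\Hom((H/I)^*,B)$. Naturality along the maps $h\mapsto hw$,
$w\in V$, shows that $N_V$ is the action of $n_I$ whenever $IV=0$. So the $n_I$
glue to a map $\phi$ on $H^\circ=\bigcup(H/I)^*$ with $\phi(M)=N$. It is unique
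because the entries of $M$ span $H^\circ$.

If $P$ and $Q$ are universal, so is the ordinary Kronecker product $P^1Q^2$: use
the universality of $P$ with the variables of $Q$ fixed, and then that of $Q$. By
\eqref{eq:four}, $P\bt Q=P^1Q^2\lhd t$ for the invertible element
$t=(\R^{3,2})^{-1}(\R^{4,2})^{-1}$. Acting by $t$ is a bijection on families which
commutes with linear maps on the entries, so it preserves universality.
\end{proof}

In particular, an element $X$ of the completed tensor product
$B\ot H:=\Hom(H^\circ,B)$ is the same thing as a family of $B$-matrices $X_V$.
Equations in $B\ot H^{\ot2}$ are read on all products $VW$. Thus
$(\id\ot\Delta)(X)$ is $X_{VW}$, and $(\id\ot\epsilon)(X)$ is $X_\one$.

\begin{prop}\label{prop:dict}
Let $B$ have a bilinear product, and let $X,Y\in B\ot H$. Then \eqref{eq:fusion}
is equivalent to
\begin{equation}\label{eq:F}
X_V*X_W=D^{-k}X_{VW},\qquad X_\one=1.
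\end{equation}
Relation \eqref{eq:elliptic} is equivalent to
\begin{equation}\label{eq:E}
Y_W*X_V=\sigma^{-1}(X_V*Y_W)\,\sigma^{-1},
\end{equation}
and also to $Y^2X^1=X^1Y^2\lhd T$.
\end{prop}

\begin{proof}
By definition, $(Y_W*X_V)\sigma=\tau\,Y^2\R^{1,2}X^1$. So the first equation of
\eqref{eq:fusion} reads $X_{VW}=D^k\sigma^{-1}(X_W*X_V)\sigma$. Since
$\sigma X_{VW}=X_{WV}\sigma$, conjugating by $\sigma$ gives \eqref{eq:F}, with $V$
and $W$ interchanged. Likewise \eqref{eq:elliptic} reads
\[
X_V*Y_W=\R^{2,1}Y^2\R^{1,2}X^1=\sigma(Y_W*X_V)\sigma,
\]
which is \eqref{eq:E}. Finally, acting on $Y^2X^1=X^1Y^2\lhd T$ by
$(\R^{1,4})^{-1}$ turns it, by \eqref{eq:four}, into
$Y^2\R^{1,2}X^1=(\R^{2,1})^{-1}(X_V*Y_W)$, which is the same equation.
\end{proof}

As $M\bt M$ is universal, exactly one bilinear product on $H^\circ$ makes $M$
satisfy \eqref{eq:F}. This is the product of $\tilde H_k$. We shall not assume
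that it is associative.

\section{Construction of the elliptic double}\label{sec:ell}

Put $E=H^\circ\ot H^\circ$ and $Z_{V,W}=M_V\bt M_W$, and abbreviate
$s=\sigma^{-1}$ and $d=D^{-k}$. By Lemma~\ref{lem:univ}, the families $Z$,
$Z\bt Z$ and $Z\bt Z\bt Z$ are universal. We may therefore make the following
definition.

\begin{defi}
The product $m:E\ot E\to E$ is the unique linear map for which
\begin{equation}\label{eq:Z}
Z_{V,W}*Z_{V',W'}=s_2\,(d_{V,V'}\ot d_{W,W'})\,Z_{VV',WW'}\,s_2 .
\end{equation}
\end{defi}

\begin{prop}\label{prop:assoc}
This product is associative, with unit $Z_{\one,\one}=\epsilon\ot\epsilon$.
\end{prop}

\begin{proof}
For the unit, take $V=W=\one$ or $V'=W'=\one$ in \eqref{eq:Z}. For associativity,
write $Z_i=Z_{V_i,W_i}$ and $Z_{123}=Z_{V_1V_2V_3,W_1W_2W_3}$. Apply \eqref{eq:Z}
twice, using \eqref{eq:pull} in between, and move the factors $d$ towards
$Z_{123}$ by naturality. On $V_1W_1V_2W_2V_3W_3$ we obtain
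\begin{align*}
(Z_1*Z_2)*Z_3&=s_2\cdot s_4s_3\,(d'_V\ot d'_W)\,Z_{123}\,s_3s_4\cdot s_2,\\
Z_1*(Z_2*Z_3)&=s_4\cdot s_2s_3\,(d''_V\ot d''_W)\,Z_{123}\,s_3s_2\cdot s_4,
\end{align*}
where $d'_V=(d_{V_1,V_2}\ot1)\,d_{V_1V_2,V_3}$ and
$d''_V=(1\ot d_{V_2,V_3})\,d_{V_1,V_2V_3}$, and similarly for $W$. The two factors
of $d'$ commute by naturality, as do those of $d''$. So both $d'$ and $d''$ are
the $(-k)$th power of the full twist
\[
\sigma_1^2\cdot\sigma_2\sigma_1^2\sigma_2=(\sigma_1\sigma_2)^3
=\sigma_2^2\cdot\sigma_1\sigma_2^2\sigma_1 .
\]
Since $s_2s_4=s_4s_2$, the two triple products are equal. Thus $m(m\ot\id)$ and
$m(\id\ot m)$ agree on the universal family $Z\bt Z\bt Z$, and so coincide.
\end{proof}

\begin{prop}\label{prop:pairs}
Over any algebra $B$, the formulas
\[
Z_{V,W}=X_V*Y_W,\qquad X_V=Z_{V,\one},\qquad Y_W=Z_{\one,W}
\]
give a bijection between elliptic pairs $(X,Y)$ of level $k$ and families $Z$ of
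$B$-matrices satisfying \eqref{eq:Z} and $Z_{\one,\one}=1$.
\end{prop}

\begin{proof}
For an elliptic pair, Lemma~\ref{lem:kron} with \eqref{eq:E} and \eqref{eq:F} gives
\begin{align*}
X_V*Y_W*X_{V'}*Y_{W'}&=s_2\,(X_V*X_{V'}*Y_W*Y_{W'})\,s_2\\
&=s_2\,(d\ot d)\,(X_{VV'}*Y_{WW'})\,s_2,
\end{align*}
which is \eqref{eq:Z}. Conversely, in \eqref{eq:Z} the choice $W=V'=\one$ gives
$X*Y=Z$. The choices $W=W'=\one$ and $V=V'=\one$ give \eqref{eq:F} for $X$ and for
$Y$, and the choice $V=W'=\one$ gives \eqref{eq:E}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Over $E$, the families $X_V=Z_{V,\one}$ and $Y_W=Z_{\one,W}$ are the canonical
elements of the two tensor factors. Applying $(x\ot y)\rhd$ to the entries of $M$
gives $S^{-1}(x)My$, so \eqref{eq:cross} is the equation $Y^2X^1=X^1Y^2\lhd T$
written entry by entry. Hence (ii) is contained in Proposition~\ref{prop:dict}.

By Propositions~\ref{prop:assoc} and~\ref{prop:pairs}, $E$ is an associative
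algebra, $(X,Y)$ is an elliptic pair, and $X*Y=Z$. The fusion relations say that
both factors are subalgebras with the product of $\tilde H_k$. The equation
$X*Y=Z$ says that $f\ot g\mapsto(f\ot1)(1\ot g)$ fixes the universal family $Z$,
so this map is the identity. The cross relations hold by (ii). These rules
determine an associative product, which proves (i).

For (iii), an algebra morphism with the required property must take $Z$ to
$Z_B=X_B*Y_B$, and there is exactly one linear map $\phi$ which does so. It takes
$1,X,Y$ to $1,X_B,Y_B$, which gives the stated formulas. As $Z$ and $Z_B$ both
satisfy \eqref{eq:Z}, we have $\phi(Z*Z)=Z_B*Z_B=\phi(Z)*\phi(Z)$. Since $Z\bt Z$
is universal, $\phi$ is multiplicative.
\end{proof}

\begin{rmk}
The last paragraph, with $M$ and \eqref{eq:F} in place of $Z$ and \eqref{eq:Z},
also proves the theorem of Donin, Kulish and Mudrov \cite{DKM} that the braided
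dual is universal for \eqref{eq:fusion}.
\end{rmk}

\begin{rmk}
The element $\R$ enters only through its action on modules. The proofs therefore
apply to $U_q(\mathfrak g)$, whose $R$-matrix lies in a completion. One restricts
to modules of type 1, takes $H^\circ$ to be the span of their coefficients, and
adjoins to the ground field the root of $q$ needed for the braiding.
\end{rmk}

\section{Actions of the braid group and the mapping class group}

In this section a family $X$ acts on the first factor of a tensor product, and
$\Delta X$ denotes the family $X_{VW}$, which commutes with $\sigma$. Equations
\eqref{eq:F} and \eqref{eq:E} become
\begin{gather}
\Delta X=\sigma^{2k-1}X\sigma X=X\sigma X\sigma^{2k-1},\qquad X_\one=1,\label{eq:F2}\\
X\sigma Y=\sigma Y\sigma X\sigma.\label{eq:E2}
\end{gather}
The two expressions for $\Delta X$ are equivalent, and they imply the reflection
equation: $X$ commutes with $\sigma X\sigma$.

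\begin{lem}
Every solution of \eqref{eq:F2} over an algebra $B$ is invertible.
\end{lem}

\begin{proof}
Let $c\in V\ot V^*$ be the invariant vector corresponding to $\id_V$. Naturality
and $X_\one=1$ give $(\Delta X)c=c$, that is,
$(X_V\ot1)(\sigma X\sigma^{2k-1}c)=c$. Under the identification
$B\ot V\ot V^*=B\ot\End(V)$, this exhibits a right inverse of $X_V$. Likewise the
invariant pairing $e:V\ot{}^*V\to\one$, where ${}^*V$ is the dual defined by
$S^{-1}$, satisfies $(e\sigma^{2k-1}X\sigma)(X_V\ot1)=e$. This gives a left inverse.
\end{proof}

By \cite[Theorem 1.1]{Bellingeri}, with $x=a_1^{-1}$ and $y=b_1^{-1}$, the braid
group $B_n(T^2\backslash disc)$ has the following presentation. The generators are
$\sigma_1,\dots,\sigma_{n-1},x,y$. The $\sigma_i$ satisfy the Artin relations, $x$
and $y$ commute with $\sigma_i$ for $i\geq2$, and
\[
x\sigma_1x\sigma_1=\sigma_1x\sigma_1x,\qquad
y\sigma_1y\sigma_1=\sigma_1y\sigma_1y,\qquad
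x\sigma_1y=\sigma_1y\sigma_1x\sigma_1 .
\]
Comparing with \eqref{eq:F2} and \eqref{eq:E2}, we get:

\begin{cor}\label{cor:braid}
For every module $V$, sending $x,y,\sigma_i$ to $X,Y,\sigma_i$ defines a group
morphism $B_n(T^2\backslash disc)\to(E_H^{(k)}\ot\End(V^{\ot n}))^\times$.
\end{cor}

We turn to the mapping class group. Following \cite{AS,Faitg}, we begin with two
Dehn twists.

\begin{prop}\label{prop:dehn}
If $(X,Y)$ is an elliptic pair of level $1$, so are $(X,YX^{\pm1})$ and
$(Y^{\pm1}X,Y)$.
\end{prop}

\begin{proof}
Multiply \eqref{eq:E2} by $X^{\pm1}$ on the right, or by $Y^{\pm1}$ on the left.
Since $X$ commutes with $\sigma X\sigma$, and $Y$ with $\sigma Y\sigma$, the
result is \eqref{eq:E2} for the new pairs.

The counit condition is clear. The rest of \eqref{eq:F2} says, at level $1$, that
$\Delta P=\delta P$, where $\delta P=\sigma P\sigma P$. For any invertible pair
$(P,Q)$ satisfying \eqref{eq:E2},
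\[
\delta(QP)=\sigma Q(P\sigma Q)P=\sigma Q\sigma Q\cdot\sigma P\sigma P
=\delta Q\cdot\delta P .
\]
Also $\Delta(QP)=\Delta Q\cdot\Delta P$. So if two of $P,Q,QP$ satisfy
\eqref{eq:F2}, the third does too. Apply this to the pairs $(X,Y)$, $(X,YX^{-1})$
and $(Y^{-1}X,Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mcg}]
By Theorem~\ref{thm:main}(iii) and Proposition~\ref{prop:dehn}, there are
automorphisms
\[
\sB:(X,Y)\mapsto(X,YX^{-1}),\qquad \sC:(X,Y)\mapsto(YX,Y)
\]
of $E_H^{(1)}$, whose inverses take $(X,Y)$ to $(X,YX)$ and $(Y^{-1}X,Y)$. Both
$\sB\sC\sB$ and $\sC\sB\sC$ take $(X,Y)$ to $(Y,YX^{-1}Y^{-1})$. So they are equal,
and define $\sA$. It follows that $\sA\sB=\sC\sA$ and $\sA\sC=\sB\sA$, whence
\[
\sA^2\sB=\sA\sC\sA=\sB\sA^2,\qquad
(\sA\sB)^3=\sA(\sB\sA)\sB(\sA\sB)=\sA^2(\sC\sB\sC)\sA=\sA^4 .
\]

A ribbon element $v$ is central and invertible, with $\epsilon(v)=1$ and
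$\Delta(v)=D^{-1}(v\ot v)$. By \eqref{eq:pull}, \eqref{eq:F} and \eqref{eq:E}, the
map $(X,Y)\mapsto(v^{-1}X,v^{-1}Y)$ is therefore a bijection from elliptic pairs of
level $k$ to those of level $k+1$. Theorem~\ref{thm:main}(iii) then gives
$E_H^{(k+1)}\cong E_H^{(k)}$.
\end{proof}

\begin{rmk}
The action of $\slz$ on $B_n(T^2\backslash disc)$ considered in \cite{BJ} fixes the
$\sigma_i$ and is given by the same words in $x$ and $y$. So for $k=1$ the morphism
of Corollary~\ref{cor:braid} is equivariant. For ribbon $H$ and general $k$, the
action on $E_H^{(k)}$ is given by $\sA(X)=Y$, $\sB(X)=X$ and
\[
\sA(Y)=v^{2-2k}\,YX^{-1}Y^{-1},\qquad \sB(Y)=v^{1-k}\,YX^{-1}.
\]
\end{rmk}

\end{document}
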